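\documentclass{article}
\usepackage{amsmath,amsfonts}
\newcommand{\kt}[1]{|#1\rangle\rangle}
\newcommand{\br}[1]{\langle\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}

\title{\bf Quantitative Completeness of Coherent States in Finite Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The completeness of $d+k$ coherent states in a $d$-dimensional system is measured by their lower frame bound $A$. For a square cell and $k\ll d$, it is shown that, wherever the states are placed, $A$ is at most $\kappa(k+\pi/2)/d$ to leading order, with $\kappa=e/(e-2)=3.7844\ldots$. For $k=0$ and for $1\ll k\ll d$, nearly hexagonal lattices come within $0.36\%$ of this bound. A logarithmic law for the noise amplification of every basis of coherent states is derived with the same accuracy. For the harmonic oscillator, every frame of coherent states with lower density $D$ is shown to obey $A\le\kappa(D-1)$. The proofs rest on an inequality for the zeros of the analytic representation.
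\end{abstract}

\section{Introduction}

The phase space of a quantum system with $d$ levels is a torus, and much of the harmonic oscillator formalism carries over to it \cite{W,V}. States are represented by theta functions with $d$ zeros, whose sum obeys a constraint \cite{LV,ZV}. Zhang and Vourdas \cite{ZV} deduced that any $d+1$ distinct coherent states are complete, and that $d$ of them are complete exactly when their labels violate the constraint. A version of this criterion for finite Gabor frames is given in \cite{Ab}.

The criterion does not say how stably a state is determined by its overlaps with the coherent states. That is measured by the lower frame bound $A$, which has mostly been studied for the oscillator. There the density $D$ of a frame must exceed $1$ \cite{LS}. For square lattices $A$ is of order $D-1$ \cite{BGL}, and explicit bounds for all lattices are given in \cite{LW}. Hou and Zhao \cite{HZ} recently proved that the hexagonal lattice has the best condition number among lattices, and found the leading term for each lattice as $D\to1$. For irregular sets, the best result known to us is that of Gr\"ochenig, Romero and Speckbacher \cite{GRS}. It covers general windows and gives $A\le C(D-1)$, with an unspecified constant proportional to the largest number of points in a unit square. These results leave open how far an irregular set can outperform the best lattice.

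In this paper we answer that question near the critical density, to within $0.36\%$. Let $A_{\max}(d,k)$ be the largest lower frame bound of any $d+k$ coherent states. We prove that, for $d\to\infty$ and $k/d\to0$,
\begin{equation}\label{main}
(c_\triangle-o(1))\,\frac{\max(k,h)}{d}\;\le\; A_{\max}(d,k)\;\le\;(\kappa+o(1))\,\frac{k+h}{d},
\end{equation}
\[
c_\triangle=3.7709\ldots,\qquad \kappa=\frac{e}{e-2}=3.7844\ldots .
\]
Here $h$ depends only on the shape of the cell, and equals $\pi/2$ for a square. The main contribution is the upper bound, which needs no lattice structure and no separation of the points. For $k=0$ we also determine how the best value of $A$ depends on the amount by which the constraint is violated.

Section 2 collects the formalism. In section 3 we prove an inequality for the zeros, and in section 4 we use it to bound $A$ for arbitrary sets. Section 5 treats lattices and completes the proof of Eq.(\ref{main}). Section 6 deals with noise amplification and section 7 with the harmonic oscillator. The results are discussed in section 8.

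\section{Finite quantum systems}

\subsection{Coherent states and the analytic representation}

We fix the squeezing parameter $\lambda>0$ of \cite{ZV}; the constants in $O(\cdot)$ may depend on it. We put
\[
\ell=\lambda d^{1/2},\qquad \ell'=\lambda^{-1}d^{1/2},\qquad
\Gamma=\ell\mathbb{Z}+i\ell'\mathbb{Z},\qquad h=\frac{\pi}{4}(\lambda^2+\lambda^{-2}).
\]
A cell $S$ of $\Gamma$ has area $d$. A state $\kt{f}$ of the $d$-dimensional space ${\cal H}$, with position components $f_n=f_{n+d}$, is represented by
\begin{equation}
F(z)=(\sqrt2/\ell')^{1/2}\,e^{\pi z^2/2}\sum_{n\in\mathbb{Z}}f_n\,e^{-\pi(z-n/\ell')^2}.
\end{equation}
This is the analytic function of \cite{ZV} at the point $(2\pi)^{1/2}z$, times a constant multiple of $e^{\pi z^2/2}$. The coherent states and the Husimi function are given by
\begin{equation}
\br{z}f\rangle\rangle=F(z)e^{-\pi|z|^2/2},\qquad Q_f(z)=|\br{z}f\rangle\rangle|^2 .
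\end{equation}
The function $Q_f$ is $\Gamma$-periodic, and $\int_SQ_f\,d^2z=\|f\|^2$.

For $d$ points $z_1,\dots,z_d$ we define
\begin{equation}\label{delta}
\omega=\sum_jz_j-\frac d2(\ell+i\ell'),\qquad \delta=\mathrm{dist}(\omega,\Gamma).
\end{equation}
The largest possible value of $\pi\delta^2$ is $hd$. We use the following result of \cite{LV,ZV}: every nonzero state has exactly $d$ zeros in $S$, and $d$ given points are the zeros of a state if and only if $\delta=0$. Zeros are always counted with multiplicity.

\subsection{Functions of type $b$}

We say that $Q$ has \emph{type} $b>0$ if $Q=|G|^2e^{-\pi b|z|^2}$ with $G\not\equiv0$ entire. Husimi functions have type $1$. Translation preserves the type, and
\begin{equation}\label{lap}
\Delta\log Q=4\pi(\rho_Q-b),
\end{equation}
where $\rho_Q$ is the counting measure of the zeros. A $\Gamma$-periodic function of type $b$ therefore has $bd$ zeros in $S$. They determine it up to a factor, because a periodic harmonic function is constant.

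The function
\[
T(z)=|\Theta_1(\pi z/\ell\,;\,i\ell'/\ell)|^2\,e^{-2\pi(\mathrm{Im}\,z)^2/d}
\]
is even, $\Gamma$-periodic and of type $1/d$, with simple zeros on $\Gamma$. To any list $Z=(z_1,\dots,z_N)$ we associate
\begin{equation}\label{QZ}
Q_Z(z)=\mathrm{const}\cdot\prod_{j=1}^NT(z-z_j),\qquad\int_SQ_Z\,d^2z=1,
\end{equation}
which has type $N/d$.

Now let $R$ be $\Gamma$-periodic of type $1$, and let $\omega$ be computed from its zeros. The zeros of $R(\,\cdot+\zeta)$ have their sum lowered by $d\zeta$. Hence
\begin{equation}\label{shift}
R(\,\cdot+\zeta)\ \text{is the Husimi function of a state}\iff \zeta\in(\omega+\Gamma)/d .
\end{equation}

\subsection{Displacements}

With $[\mu,z]=\mathrm{Im}(\mu^*z)$, the displacement operators on entire functions are
\begin{equation}\label{weyl}
W(\mu)F(z)=e^{\pi\mu^*z-\pi|\mu|^2/2}F(z-\mu),\qquad
W(\mu)W(\mu')=e^{i\pi[\mu,\mu']}W(\mu+\mu').
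\end{equation}
The space ${\cal H}$ consists of the functions fixed by the commuting operators $W(\ell)$ and $W(i\ell')$. For $\mu\in\Gamma/d$, the $W(\mu)$ are, up to phases, the unitary displacement operators of the finite system. The Husimi function has the standard Fourier expansion (see appendix A)
\begin{equation}\label{four}
Q_f(z)=\frac1d\sum_{\mu\in\Gamma/d}e^{-\pi|\mu|^2/2}\,\br{f}W(\mu)\kt{f}\,e^{-2\pi i[\mu,z]} .
\end{equation}
We sum this over an orthonormal basis. The trace of $W(\mu)$ has modulus $d$ for $\mu\in\Gamma$ and vanishes otherwise, so
\begin{equation}\label{eta}
|\br{z}z\rangle\rangle-1|\le\eta=\sum_{\gamma\in\Gamma\setminus\{0\}}e^{-\pi|\gamma|^2/2}.
\end{equation}
Since $\eta$ is exponentially small in $d$, normalizing the coherent states does not affect the asymptotic results below.

\subsection{Frame bounds}

For a list $Z$ of $N=d+k$ points, with $k\ge0$, we put
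\begin{equation}
\Omega=\sum_{j=1}^N\kt{z_j}\br{z_j},\qquad A(Z)=\min_{\|f\|=1}\sum_{j=1}^NQ_f(z_j).
\end{equation}
The frame bounds $A$ and $B$ are the smallest and largest eigenvalues of $\Omega$, and $B/A$ is the condition number. The coherent states are complete if and only if $A>0$. Taking the trace of $\Omega$ gives
\begin{equation}\label{triv}
A\le(1+\eta)N/d .
\end{equation}

\section{An inequality for the zeros}

In this section $Q=|G|^2e^{-\pi b|z|^2}$ satisfies $\int Q=1$ and is of one of two kinds.
\begin{itemize}
\item $Q$ is periodic with respect to some lattice. Then $\int$ is taken over a cell, and the $z_j$ are the zeros in that cell.
\item $G$ is a polynomial. Then $\int$ is taken over the plane, and the $z_j$ are all the zeros.
\end{itemize}
We write $\sigma(z)=\pi|z|^2$, and we take $b=1$ until Eq.(\ref{gauss}).

\subsection{Discs around the zeros}

Let $n_s(z)$ be the number of zeros $\zeta$ in the whole plane with $\sigma(z-\zeta)<s$. Then
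\[
\nu(s)=\int n_sQ=\sum_j\int_{\sigma(z-z_j)<s}Q(z)\,d^2z
\]
is the total weight of the discs of area $s$ centred at the zeros. We prove that
\begin{equation}\label{key}
\nu(1)\le1,\qquad\qquad \nu(s)\le es\quad(s>0).
\end{equation}
The first inequality says that discs of unit area carry no more weight than they could if they were disjoint, however much they overlap.

To prove it we spread each zero uniformly over its disc. This device was used by Lieb and Narnhofer for the Coulomb energy \cite{LN}, and by Berndtsson and Ortega-Cerd\`a for sampling problems \cite{BO}. Let
\[
v(z)=\begin{cases}\log\sigma(z)+1-\sigma(z),&\sigma(z)<1,\\0,&\sigma(z)\ge1,\end{cases}
\qquad V(z)=\sum_\zeta v(z-\zeta),
\]
where $\zeta$ runs over all zeros in the plane. We have $v\le0$, and $v$ is $C^1$ away from the origin. The function $w=\log Q-V$ has a locally Lipschitz gradient, and Eq.(\ref{lap}) gives
\[
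\Delta w=4\pi(n_1-1).
\]
Where $n_1\ge1$ we have $Q\le e^w$, and where $n_1=0$ we have $Q=e^w$. In both cases $(n_1-1)Q\le(n_1-1)e^w$. Therefore
\begin{equation}
\nu(1)-1\le\frac1{4\pi}\int e^w\Delta w=-\frac1{4\pi}\int e^w|\nabla w|^2\le0 .
\end{equation}
There is no boundary term, by periodicity in the first case and by Gaussian decay in the second.

For the second inequality we apply Jensen's formula on the circle around $z$ that encloses area $es$. Each zero counted by $n_s(z)$ contributes at least $1$, so $\log Q(z)+n_s(z)-es$ is at most the mean of $\log Q$ on the circle. By convexity, $Q(z)e^{n_s(z)-es}$ is at most the mean of $Q$ on the circle. Integration over $z$ gives $\int Qe^{n_s}\le e^{es}$. Since $Q$ is a probability density, convexity also gives $e^{\nu(s)}\le\int Qe^{n_s}$. This proves Eq.(\ref{key}).

\subsection{Taylor coefficients at the zeros}

Around each $z_j$ we expand
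\begin{equation}\label{taylor}
Q(z_j+\zeta)=e^{-\pi|\zeta|^2}\Big|\sum_{n\ge0}c_{jn}\frac{(\sqrt\pi\,\zeta)^n}{\sqrt{n!}}\Big|^2,
\qquad a_n=\sum_j|c_{jn}|^2 .
\end{equation}
Here $a_0=0$. We show that
\begin{equation}\label{an}
a_1\le\kappa,\qquad a_n\le3e(n+1),
\end{equation}
and that
\begin{equation}\label{gen}
\sum_na_nt^n\le\frac{\kappa t}{1-t}\qquad(0\le t\le1/\kappa).
\end{equation}

Integration in polar coordinates gives
\[
\nu(s)=\sum_na_nP_n(s),\qquad P_n(s)=\int_0^s\frac{e^{-u}u^n}{n!}\,du .
\]
With $p_n=P_n(1)$, Eq.(\ref{key}) becomes $\sum_np_na_n\le1$. The first three coefficients are
\[
p_1=1-\frac2e=\frac1\kappa,\qquad p_2=1-\frac5{2e}>0.080,\qquad p_3=1-\frac8{3e}>0.0189 .
\]
This proves Eq.(\ref{an}) for $n\le2$. The distribution function $P_n$ has mean and variance $n+1$. For $n\ge3$, Cantelli's inequality gives $P_n(\frac32(n+1))\ge\frac12$, and then $\nu(s)\le es$ proves Eq.(\ref{an}).

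Next, $p_1^2<0.070<p_2$ and $p_1^3<0.0185<p_3$. For $t\le p_1$ and $n\le3$ it follows that $t^n\le\kappa tp_n$, so these terms contribute at most $\kappa t$ to Eq.(\ref{gen}). The other terms contribute at most
\[
3e\sum_{n\ge4}(n+1)t^n=3et^2\Big(4+\frac1{1-t}\Big)\frac{t^2}{1-t}\le\frac{\kappa t^2}{1-t},
\]
because $3e(0.07)(4+e/2)<3.1$. Adding the two contributions proves Eq.(\ref{gen}).

\subsection{Gaussian averages}

Let $g_\alpha(z)=\alpha^{-1}e^{-\pi|z|^2/\alpha}$, so that $g_\alpha*g_{\alpha'}=g_{\alpha+\alpha'}$. Convolutions are taken over the plane. For a function of type $1$, expanded as in Eq.(\ref{taylor}) around any point $z_j$, polar coordinates give
\begin{equation}\label{conv}
(Q*g_\alpha)(z_j)=(1-t)\sum_n|c_{jn}|^2t^n,\qquad t=\frac{\alpha}{1+\alpha}.
\end{equation}
If $Q$ has type $b$, then $b^{-1}Q(z/\sqrt b)$ has type $1$ and integral $1$. Applying Eqs.(\ref{gen}),(\ref{conv}) to it, with $b\alpha$ in place of $\alpha$, we obtain
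\begin{equation}\label{gauss}
\sum_j(Q*g_\alpha)(z_j)\le\frac{\kappa b^2\alpha}{1+b\alpha}
\qquad\text{for}\quad 0<b\alpha\le\frac{e-2}2 .
\end{equation}

\section{Arbitrary sets of coherent states}

\subsection{Sets of $d$ coherent states}

For any $d$ points, with $\delta$ as in Eq.(\ref{delta}),
\begin{equation}\label{k0}
A(Z)\le\kappa\,\frac{\pi\delta^2}{d^2}\,\big(1+O(d^{-1/2})\big).
\end{equation}
The case $\delta=0$ is the undercompleteness found in \cite{ZV}.

Indeed, by Eq.(\ref{shift}) there is a $\zeta$ with $|\zeta|=\delta/d$ such that $Q_Z(\,\cdot+\zeta)$ is the Husimi function of a normalized state. Put $s=\pi|\zeta|^2\le h/d$. Minkowski's inequality and Eqs.(\ref{taylor}),(\ref{an}) give
\[
A^{1/2}\le\Big(\sum_jQ_Z(z_j+\zeta)\Big)^{1/2}\le\sum_{n\ge1}\Big(\frac{a_ns^n}{n!}\Big)^{1/2}\le(\kappa s)^{1/2}+O(s),
\]
which is Eq.(\ref{k0}).

\subsection{Lowering the type}

For $N>d$ the function $Q=Q_Z$ has type $b=N/d>1$, and no translate of it belongs to a state. We put $\varepsilon=1-1/b$ and show that
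\begin{equation}\label{mix}
Q*g_\varepsilon=\mathbb{E}R,
\end{equation}
where $\mathbb{E}$ is an average over a probability distribution of $\Gamma$-periodic functions $R$ of type $1$ with $\int_SR=1$.

For $a\in\mathbb{C}$ we define
\begin{equation}\label{Ra}
R_a(z)=\varepsilon\,Q\big((1-\varepsilon)z+\varepsilon a\big)\,e^{-\pi\varepsilon|z-a|^2}.
\end{equation}
This describes a beam splitter followed by heterodyne detection of one output. A related factorization for lattices appears in \cite{HZ}. The type of $R_a$ is $(1-\varepsilon)^2b+\varepsilon=1$, and a change of variables gives
\begin{equation}\label{intRa}
\int_{\mathbb{C}}R_a(z)\,d^2a=(Q*g_\varepsilon)(z).
\end{equation}

To make $R_a$ periodic we use the Zak transform. We write $R_a=|G_a|^2e^{-\pi|z|^2}$ and, for $\theta\in[0,1]^2$, set
\[
G_{a,\theta}=\sum_{m,n\in\mathbb{Z}}e^{2\pi i(m\theta_1+n\theta_2)}\,W(\ell)^m\,W(i\ell')^n\,G_a .
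\]
The series converges locally uniformly, since $R_a$ has Gaussian decay. The operators $W(\ell)$ and $W(i\ell')$ multiply its sum by phases. So $R_{a,\theta}=|G_{a,\theta}|^2e^{-\pi|z|^2}$ is either zero or $\Gamma$-periodic of type $1$. Parseval's identity and the periodicity of $Q$ give
\[
\int R_{a,\theta}(z)\,d^2\theta=\sum_{\gamma\in\Gamma}R_a(z-\gamma)=\sum_{\gamma\in\Gamma}R_{a+\gamma}(z).
\]
We integrate over $a\in S$, use Eq.(\ref{intRa}), and normalize each nonzero $R_{a,\theta}$. The resulting weights have total mass $\int_SQ*g_\varepsilon=1$. This proves Eq.(\ref{mix}).

\subsection{Sets of $d+k$ coherent states}

For every $d\ge1$, every $k\ge0$ and every list $Z$ of $d+k$ points,
\begin{equation}\label{upper}
A(Z)\le\kappa\,\frac{k+h}{d}\,\Big[1+O\Big(\frac kd+d^{-1/2}\Big)\Big].
\end{equation}
The implied constant depends only on $\lambda$.

For the proof we put $s=h/d$ and $x=(k+h)/d$. The case $k=0$ follows from Eq.(\ref{k0}). The case $x>1/100$ follows from Eq.(\ref{triv}), if the implied constant is large enough. So let $k\ge1$ and $x\le1/100$.

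We draw $R$ as in Eq.(\ref{mix}). The shifts allowed by Eq.(\ref{shift}) form a rectangular grid with sides $\ell/d$ and $\ell'/d$. We take a rectangle of this grid that contains the origin, and choose one of its vertices $\zeta$ at random so that the mean of $\zeta$ is zero. A real random variable confined to an interval of length $l$ has variance at most $l^2/4$. Hence, conditionally on $R$,
\[
\mathbb{E}\zeta=0,\qquad\mathbb{E}\,\pi|\zeta|^2\le s,\qquad\pi|\zeta|^2\le4s .
\]
Every $R(\,\cdot+\zeta)$ is the Husimi function of a normalized state, so
\[
A\le\mathbb{E}\sum_jR(z_j+\zeta).
\]

We expand $R$ around the points $z_j$ as in Eq.(\ref{taylor}), with coefficients $r_{jn}$, and put $\tilde a_n=\mathbb{E}\sum_j|r_{jn}|^2$. The cross term between $n=0$ and $n=1$ has mean zero. Minkowski's inequality then gives
\begin{equation}\label{mink}
A^{1/2}\le(\tilde a_0+s\tilde a_1)^{1/2}+\sum_{n\ge2}\Big(\frac{\tilde a_n(4s)^n}{n!}\Big)^{1/2}.
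\end{equation}
The points $z_j$ are the zeros of $Q_Z$. By Eqs.(\ref{conv}),(\ref{mix}),(\ref{gauss}), for $t=\alpha/(1+\alpha)$ and $0<\alpha\le1/4$,
\[
(1-t)\sum_n\tilde a_nt^n=\sum_j(Q_Z*g_{\varepsilon+\alpha})(z_j)\le\kappa b^2(\varepsilon+\alpha).
\]
Eq.(\ref{gauss}) applies here because $b(\varepsilon+\alpha)<0.27$.

The choice $t=s$ gives $\tilde a_0+s\tilde a_1\le\kappa x(1+O(x))$. The choice $t=1/5$ gives $\tilde a_n\le2\cdot5^n$, so the last sum in Eq.(\ref{mink}) is $O(s)$. Since $s\le x$, we conclude that
\[
A^{1/2}\le(\kappa x)^{1/2}\big(1+O(x+s^{1/2})\big),
\]
which proves Eq.(\ref{upper}).

\section{Lattices of coherent states}

We now show that the bounds of section 4 are nearly attained. For the oscillator, the leading behaviour of lattices is known \cite{HZ}. We give a short derivation that also covers finite systems and the case $k=0$.

\subsection{The frame operator}

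Let $\Lambda\supset\Gamma$ be a lattice of index $N=d+k$, and let $Z=(\zeta+\Lambda)/\Gamma$. We put $b=N/d$, $\beta=b-1$ and $L=\sqrt b\,\Lambda$, so that $L$ has cells of unit area. In this section the constants are uniform when $L$ ranges over a compact set of lattices.

Let $\epsilon(m)=1$ for $m\in2L$, and $\epsilon(m)=-1$ for the other $m\in L$. In appendix A we show that
\begin{equation}\label{q}
q(\xi)=\sum_{m\in L}\epsilon(m)\,e^{-\pi|m|^2/2}\,e^{2\pi i[m,\xi]}
\end{equation}
has type $1$ and has simple zeros exactly on $L$. Since $q$ is even, with $\rho=\mathrm{dist}(\xi,L)$ we have
\begin{equation}\label{qloc}
q(\xi)=c\,\pi\rho^2\,(1+O(\rho^2)),\qquad q(\xi)\ge\mathrm{const}\cdot\rho^2 .
\end{equation}
The constant $c>0$ is found from the Laplacian of Eq.(\ref{q}) at the origin:
\[
c=c(L)=-\pi\sum_{m\in L}\epsilon(m)|m|^2e^{-\pi|m|^2/2}.
\]
For the hexagonal lattice, with $r=e^{-\pi/\sqrt3}$, this is
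\begin{equation}
c_\triangle=\frac{12\pi}{\sqrt3}\,(r+3r^3-4r^4+14r^7+\cdots)=3.7709\ldots .
\end{equation}

Summing Eq.(\ref{four}) over $Z$ gives the Janssen representation \cite{J}:
\begin{equation}\label{jan}
\Omega=b\sum_{m\in L}e^{-\pi b|m|^2/2}\,e^{-2\pi i\sqrt b\,[m,\zeta]}\,W(\sqrt b\,m).
\end{equation}
Following an idea of Bellissard \cite{Be}, also used in \cite{GRS,HZ}, we attach an auxiliary oscillator and define
\[
U(m)=\epsilon(m)\,e^{-2\pi i\sqrt b\,[m,\zeta]}\;W(\sqrt b\,m)\otimes W(\sqrt\beta\,m^*).
\]
Eq.(\ref{weyl}) and the identity $\epsilon(m)\epsilon(m')(-1)^{[m,m']}=\epsilon(m+m')$ show that $U(m)U(m')=U(m+m')$. By the spectral theorem, $U(m)=e^{2\pi i[m,\hat\xi]}$ for an observable $\hat\xi$ with values in $\mathbb{C}/L$.

For a normalized state $f$, let $\Psi_n=\kt{f}\otimes|n\rangle$, where $|n\rangle$ is a number state of the oscillator. We write $\langle\varphi\rangle=\langle\Psi_0|\varphi(\hat\xi)|\Psi_0\rangle$. Since $\langle0|W(\mu)|0\rangle=e^{-\pi|\mu|^2/2}$, Eq.(\ref{jan}) becomes
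\begin{equation}\label{qexp}
\br{f}\Omega\kt{f}=b\,\langle q\rangle .
\end{equation}

\subsection{Lattices of $d+k$ points}

For $k\ge1$ we prove that, with a constant $C$,
\begin{equation}\label{low}
A(Z)\ge\frac{c\,\beta(1+\beta)}{1+C\beta},\qquad\beta=\frac kd .
\end{equation}

We have $\langle1|W(\mu)|0\rangle=\sqrt\pi\,\mu^*\langle0|W(\mu)|0\rangle$. We apply this to each term in the Fourier series of a smooth $L$-periodic function $\varphi$. With $\bar\partial=\partial/\partial\xi^*$, the result is
\[
\langle\Psi_1|\varphi(\hat\xi)|\Psi_0\rangle=-(\beta/\pi)^{1/2}\langle\bar\partial\varphi\rangle .
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{unc}
\pi\langle|\varphi|^2\rangle\ge\beta\,|\langle\bar\partial\varphi\rangle|^2 .
\end{equation}

Let $\varphi$ be the periodic extension of $\xi^*\chi(|\xi|^2)$. Here $\chi$ is smooth, $\chi(0)=1$, $\chi$ vanishes for $t\ge t_0$, and $0\le\chi(t)\le1-Mt$ on $[0,t_0]$. For $M$ large and $t_0$ small, Eq.(\ref{qloc}) gives
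\[
c\pi|\varphi|^2\le q,\qquad|1-\bar\partial\varphi|\le Kq
\]
everywhere, with a constant $K$. Eq.(\ref{unc}) now implies $\langle q\rangle\ge c\beta(1-2K\langle q\rangle)$. Together with Eq.(\ref{qexp}), this proves Eq.(\ref{low}).

\subsection{Lattices of $d$ points}

For $k=0$ we prove that
\begin{equation}\label{low0}
A(Z)=c\,\frac{\pi\delta^2}{d^2}\,\big(1+O(d^{-1})\big),
\end{equation}
and that, when $\zeta$ is chosen so that $\pi\delta^2=hd$,
\begin{equation}\label{trlat}
\Tr\Omega^{-1}=\frac dc\,\big(\log d+O(1)\big).
\end{equation}

In this case the oscillator drops out, and $\Omega=q(\hat\xi)$ on ${\cal H}$. Conjugation by $W(\mu)$, with $\mu\in\Gamma/d$, translates $\hat\xi$ by $-\mu$. The group $(\Gamma/d)/L$ has $d$ elements. So the spectrum of $\hat\xi$ is a single coset of this group, and each eigenvalue is simple.

A change of $\zeta$ by $\zeta'$ moves this coset by $-\zeta'$ and moves $\omega$ by $d\zeta'$. The coset contains $0$ exactly when $\Omega$ is singular, that is, when $\delta=0$. Its distance from $L$ is therefore $\delta/d$, and Eq.(\ref{low0}) follows from Eq.(\ref{qloc}).

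For Eq.(\ref{trlat}) we sum $1/q=(c\pi\rho^2)^{-1}+O(1)$ over the coset. The coset is a grid of density $d$ whose points have $\rho\ge(h/\pi d)^{1/2}$. Comparison of the sum with an integral gives the result.

\subsection{Choice of the lattice}

We use the equidistribution of Hecke points \cite{COU}: as $N\to\infty$, the shapes of the sublattices of index $N$ of a fixed planar lattice become equidistributed in the modular surface. The map $\Lambda\mapsto N\Lambda$ identifies our lattices with the sublattices of index $N$ of $\Gamma$, and the shape of $\Gamma$ depends only on $\lambda$. We can therefore choose one $\Lambda$ for each $N$ so that its shape tends to the hexagonal one. The lattices $L$ then stay in a compact set, and $c(L)\to c_\triangle$.

For $d\to\infty$ and $k/d\to0$, Eq.(\ref{low}) gives $A_{\max}\ge(c_\triangle-o(1))k/d$. Adding points cannot lower $A$, so Eq.(\ref{low0}) gives $A_{\max}\ge(c_\triangle-o(1))h/d$. With Eq.(\ref{upper}) this proves Eq.(\ref{main}). The same estimates, with Eqs.(\ref{triv}),(\ref{qloc}), show that $A_{\max}(d,k)$ lies between two positive multiples of $(k+1)/d$ for all $d\ge1$ and $k\ge0$.

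For lattices, Eq.(\ref{qexp}) also gives $B\le b\max q$. For an arbitrary $Z$, suppose that the terms of $\Omega$ are given nonnegative weights, the largest being $1$. The lower frame bound is then at most $A(Z)$, and the upper one is at least $1-\eta$. Hence for $k\le d$ the best condition number is of order $d/(k+1)$, whether or not weights are allowed.

\section{Noise amplification in a basis of coherent states}

Suppose that $d$ coherent states form a basis, and that each overlap $\br{z_j}f\rangle\rangle$ carries independent noise of mean zero and unit variance. The mean square error of the reconstructed state is $\Tr\Omega^{-1}$. We prove that, uniformly over all such bases as $d\to\infty$,
\begin{equation}\label{noise}
\Tr\Omega^{-1}\ge\frac d\kappa\,\big(\log d-O(\log\log d)\big).
\end{equation}
By Eq.(\ref{trlat}), $\kappa$ cannot be replaced by a number below $c_\triangle$. A related logarithmic law, for the localization of the window of a finite Gabor basis, is proved in \cite{NO}.

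Let $\kt{\phi_j}$ be the dual basis, so that $\Tr\Omega^{-1}=\sum_j\|\phi_j\|^2$. The zeros of $\phi_j$ are the $z_i$ with $i\ne j$, and the point $z_j-\omega$. With $z_{ij}=z_i-z_j$ and $\Pi_j=\prod_{i\ne j}T(z_{ij})$, we have
\[
Q_{\phi_j}(z)=\frac{T(z-z_j+\omega)}{T(\omega)\,\Pi_j}\prod_{i\ne j}T(z-z_i).
\]
Define $T_0$ by $T(z)\sim T_0\pi|z|^2$ as $z\to0$. The inequality $a_1\le\kappa$, applied to $Q_{\phi_j}/\|\phi_j\|^2$, gives
\[
\kappa\|\phi_j\|^2\ge\sum_{i\ne j}\frac{\Pi_i}{\Pi_j}\,\frac{T_0\,T(z_{ij}+\omega)}{T(\omega)\,T(z_{ij})}.
\]
We sum over $j$ and apply the arithmetic--geometric mean inequality to the terms $(i,j)$ and $(j,i)$. The products $\Pi_j$ cancel, and
\begin{equation}\label{wp}
\kappa\Tr\Omega^{-1}\ge\sum_{i\ne j}\frac{T_0\,[T(z_{ij}+\omega)T(z_{ij}-\omega)]^{1/2}}{T(\omega)\,T(z_{ij})}
=\frac1\pi\sum_{i\ne j}|\wp(z_{ij})-\wp(\omega)| ,
\end{equation}
where $\wp$ is the Weierstrass function of $\Gamma$. The equality holds term by term. As functions of $z_{ij}$, the two terms have a ratio whose logarithm is periodic and harmonic, and both behave as $1/(\pi|z_{ij}|^2)$ at the origin.

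By scaling, $|\wp(z)|=\mathrm{dist}(z,\Gamma)^{-2}+O(1/d)$ uniformly in $z$. We put
\[
\sigma_{ij}=\pi\,\mathrm{dist}(z_{ij},\Gamma)^2,\qquad
\sigma_1=\pi\min(\delta^2,\ell^2/4,\ell'^2/4).
\]
Eq.(\ref{wp}) and the estimate of appendix B give
\[
\kappa\Tr\Omega^{-1}\ge\sum_{i\ne j}\Big(\frac1{\sigma_{ij}}-\frac1{\sigma_1}\Big)_+-O(d)\ge d\log\sigma_1-O(d).
\]
This proves Eq.(\ref{noise}) if $\pi\delta^2\ge d/(2\log d)$. Otherwise Eq.(\ref{k0}) gives
\[
\Tr\Omega^{-1}\ge 1/A\ge(2-o(1))\,\kappa^{-1}d\log d,
\]
and Eq.(\ref{noise}) holds again.

\section{The harmonic oscillator}

Here states are entire functions $F$ with $\|F\|^2=\int_{\mathbb{C}}|F|^2e^{-\pi|z|^2}d^2z<\infty$. Let $Z\subset\mathbb{C}$ have a bounded number of points in each unit square, which is equivalent to $B<\infty$. Let $D\ge1$ be its lower Beurling density. We prove that
\begin{equation}\label{plane}
A(Z)\le\frac{e}{e-2}\,(D-1).
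\end{equation}
The constant does not depend on the separation of $Z$. By Poisson summation, Eq.(\ref{jan}) also holds for the oscillator, with $b=D$, and so does the proof of Eq.(\ref{low}). Hexagonal lattices therefore have $A\ge(c_\triangle-o(1))(D-1)$ as $D\to1$, and the constant in Eq.(\ref{plane}) is within $0.36\%$ of the best possible.

Testing with a coherent state gives $A\le\sum_{z\in Z}e^{-\pi|z-a|^2}$ for every $a$. Averaging over $a$ in large discs of nearly minimal density gives $A\le D$. This proves Eq.(\ref{plane}) for $D\ge e/2$.

For $D<e/2$ we choose $D<b_1<b\le e/2$ and put $\varepsilon=1-1/b$. There are discs of arbitrarily large area $s$ that contain $M\le b_1s$ points of $Z$. After a translation, such a disc is $\sigma(z)<s$. Let $G$ be a polynomial of degree $M$ with these points as zeros, normalized so that $Q=|G|^2e^{-\pi b|z|^2}$ has integral $1$.

Each $R_a$ of Eq.(\ref{Ra}) is the Husimi function of an oscillator state, so $A\int R_a\le\sum_{z\in Z}R_a(z)$. Integration over $a$, with Eq.(\ref{intRa}), gives
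\begin{equation}\label{split}
A\le\sum_{z\in Z}(Q*g_\varepsilon)(z).
\end{equation}
By Eq.(\ref{gauss}), the points inside the disc contribute at most $\kappa(b-1)$.

For the other points, we expand $G$ in monomials and use the Cauchy--Schwarz inequality. For $0<\theta<1$ and $u=(1-\theta)b$, this gives
\[
Q\le be^{-b\sigma}\sum_{n\le M}\frac{(b\sigma)^n}{n!}\le b\,\theta^{-b_1s}e^{-u\sigma},
\qquad
Q*g_\varepsilon\le b\,\theta^{-b_1s}e^{-u\sigma/(1+u\varepsilon)} .
\]
Since $b_1<b$, we can fix $\theta$ close to $1$ so that $b_1\log(1/\theta)<u/(1+u\varepsilon)$. The number of points with $\sigma\le s+n$ is $O(s+n)$, uniformly in the centre of the disc. The contribution of the points with $\sigma\ge s$ to Eq.(\ref{split}) therefore tends to zero as $s\to\infty$. Hence $A\le\kappa(b-1)$, and letting $b\to D$ proves Eq.(\ref{plane}).

\section{Discussion}

The criterion of \cite{ZV} decides whether a finite set of coherent states is complete. We have determined how stable such a set can be. The best lower frame bound of $d+k$ states is of order $(k+1)/d$, for all $d$ and $k$. For $d$ states that violate the constraint by $\delta$, Eqs.(\ref{k0}),(\ref{low0}) show that the best value is $\pi\delta^2/d^2$ times a number that lies asymptotically between $3.7709$ and $3.7845$. The same two numbers bracket the constant for $1\ll k\ll d$ in Eq.(\ref{main}), for the noise amplification in Eq.(\ref{noise}), and for the oscillator in Eq.(\ref{plane}). In these regimes no arrangement of coherent states improves on a nearly hexagonal lattice by more than $0.36\%$.

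Two gaps remain. For fixed $k\ge1$, the two sides of Eq.(\ref{main}) differ by a further factor of at most $2$. Also, we have not proved that the exact constant is $c_\triangle$, although we expect that $a_1\le c_\triangle$ holds in Eq.(\ref{an}). The recently proved universal optimality of the hexagonal lattice \cite{OA} concerns sums over pairs of points. The quantity $a_1$ is not such a sum, and we have not been able to deduce the sharper inequality from it.

\section{Appendix A}

Let $F$ be entire, with $W(\gamma)F=\pm F$ for all $\gamma$ in some lattice. Let $\mu$ satisfy $[\mu,\gamma]\in\mathbb{Z}$ for all such $\gamma$. For $t\in\mathbb{C}$ we consider the integral over a cell
\[
I(t)=\int F(z)^*\,e^{2\pi i[\mu,z]}\,F(z-t)\,e^{-\pi(z-t)z^*}\,d^2z ,
\]
whose integrand is periodic. On the last two factors, $\partial_t$ acts as $-\partial_z$. Integration by parts gives $I'=\pi\mu^*I$, so $I(0)=e^{-\pi|\mu|^2}I(\mu)$. Written out, this is
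\begin{equation}\label{appA}
\int|F|^2e^{-\pi|z|^2}e^{2\pi i[\mu,z]}\,d^2z=e^{-\pi|\mu|^2/2}\int F^*\,(W(\mu)F)\,e^{-\pi|z|^2}\,d^2z .
\end{equation}
For the lattice $\Gamma$ this proves Eq.(\ref{four}).

Next let $L$ have cells of unit area. The construction of $T$, applied to $L$, gives an odd entire function $F$ with simple zeros on $L$ such that $|F|^2e^{-\pi|z|^2}$ is $L$-periodic. We normalize its integral over a cell to $1$. For $m\in L$, the function $W(m)F$ has the same modulus as $F$, so it is a constant multiple of $F$. For $m\notin2L$, evaluation at $z=m/2$ shows that the constant is $-1$. The relation $W(2m)=W(m)^2$ then shows that it is $1$ on $2L$. By Eq.(\ref{appA}), $|F|^2e^{-\pi|z|^2}$ has the Fourier series of Eq.(\ref{q}).

\section{Appendix B}

We prove that for any $d$ distinct points of $\mathbb{C}/\Gamma$, and for $0<\sigma_1\le\pi\min(\ell^2,\ell'^2)/4$,
\begin{equation}\label{pairs}
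\sum_{i\ne j}\Big(\frac1{\sigma_{ij}}-\frac1{\sigma_1}\Big)_+\ge d\log\frac{\sigma_1}4-d .
\end{equation}
This is a truncated form of the known lower bound for the inverse-square energy on a surface; compare \cite{KS}. We may assume that $\sigma_1>4$.

Two discs of area $\alpha$, whose centres differ by $z$, overlap in an area $\alpha K(\sigma(z)/\alpha)$. The function $K$ is nonincreasing, $K(0)=1$, and $K(u)=0$ for $u\ge4$. Integration of the overlap over $z$ shows that $\int_0^4K(u)\,du=1$.

For $1\le\alpha\le\sigma_1/4$ we place such a disc at each point. On the torus, two discs can overlap only through their nearest copies. The sum of the indicator functions has integral $d\alpha$, and the torus has area $d$. By the Cauchy--Schwarz inequality, the integral of the square of this sum is at least $d\alpha^2$. Therefore
\[
\sum_{i\ne j}K(\sigma_{ij}/\alpha)\ge(\alpha-1)\,d .
\]
We divide by $\alpha^2$ and integrate over $[1,\sigma_1/4]$. The right side gives at least $d\log(\sigma_1/4)-d$. On the left, a pair with $\sigma_{ij}\ge\sigma_1$ contributes nothing. A pair with $\sigma_{ij}<\sigma_1$ contributes at most
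\[
\int_0^\infty K\Big(\frac{\sigma_{ij}}\alpha\Big)\frac{\mathrm{d}\alpha}{\alpha^2}
-\int_{\sigma_1/4}^\infty K\Big(\frac{\sigma_1}\alpha\Big)\frac{\mathrm{d}\alpha}{\alpha^2}
=\frac1{\sigma_{ij}}-\frac1{\sigma_1}.
\]
This proves Eq.(\ref{pairs}).

\end{document}
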